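\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TW}{F_{\textnormal{TW}}}
\allowdisplaybreaks

\begin{document}

\title{Universality for last-passage percolation close to the axis,\\
beyond the exponent $3/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the last-passage time to the point $(n,\lfloor n^a\rfloor)$ for
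i.i.d.\ weights with finite moments of all orders. Tracy--Widom fluctuations
were known for $a<3/7$. We prove them for $a<3/5$ with no further assumption,
and for $a<9/13$ when the weights are lattice or satisfy Cram\'er's condition.
The centering has two new terms, which depend on the weight distribution
through its cumulants and the ladder heights of a random walk. The proof
replaces the weights by Brownian motions a few columns at a time.
\end{abstract}

\section{Introduction}

According to the KPZ universality conjecture, the fluctuations of planar
last-passage percolation have an order and a limit law which do not depend on
the distribution of the weights. Outside a few solvable cases, this has been
proved only in thin rectangles. Here we enlarge the range of such rectangles.

Let $\omega_i^{(r)}$, $i\geq0$, $r\geq1$, be i.i.d.\ with mean $\mu$ and
variance $\sigma^2>0$. The passage time is
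\[
T(n,k)=\max_\pi\sum_{(i,r)\in\pi}\omega_i^{(r)},
\]
where $\pi$ ranges over the up-right lattice paths from $(0,1)$ to $(n,k)$.
Each of these paths has $n+k$ vertices.

For exponential and geometric weights, Johansson \cite{Joh} proved convergence
to the GUE Tracy--Widom law $\TW$ when $k$ is proportional to $n$. For general
weights with a finite $p$th moment, Bodineau and Martin \cite{BM} proved that
\begin{equation}\label{BM}
\frac{T(n,\lfloor n^a\rfloor)-n\mu-2\sigma n^{(1+a)/2}}{\sigma n^{1/2-a/6}}
\to\TW\qquad\text{for }0<a<\frac67\Big(\frac12-\frac1p\Big).
\end{equation}
This gives $a<3/7$ when all moments are finite. Results for smaller $a$ are due
to Baik and Suidan \cite{BS} and to Suidan \cite{Sui}. McKeown and Zhang
\cite{MZ} recently obtained convergence to the directed landscape in the range
of (\ref{BM}). We know of no result for general weights beyond $3/7$. The
obstacle is that coupling with Brownian motion makes an error of order one in
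each row, and at $a=3/7$ the number of rows is as large as the fluctuations.

To state our result, let $\omega,\omega'$ be independent copies of
$(\omega_0^{(1)}-\mu)/\sigma$, and put $\kappa_3=\EE\omega^3$ and
$\kappa_4=\EE\omega^4-3$. Let $-H$ be the first strictly negative value of a
random walk started at $0$ with steps distributed as $\omega'-\omega$. Set
\begin{equation}\label{constants}
\alpha=-\frac{\EE H^2}{2\,\EE H},\qquad c_1=\alpha+\frac{\kappa_3}2,\qquad
c_2=\beta-\frac{\kappa_3^2}4+\frac{\kappa_4}6 .
\end{equation}
The constant $\beta$ is defined in Lemma \ref{corrector}, for \emph{regular}
weights. By this we mean that either $\omega$ is supported on an arithmetic
progression, or $\limsup_{|\xi|\to\infty}|\EE e^{i\xi\omega}|<1$ (Cram\'er's
condition, which holds whenever the law has an absolutely continuous component).

\begin{theorem}\label{main}
Suppose that the weights have finite moments of all orders, and let
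$k=\lfloor n^a\rfloor$.

\textup{(i)} If $0<a<3/5$, then, in distribution,
\[
\frac{T(n,k)-\mu(n+k)-\sigma\big(2\sqrt{nk}+c_1k\big)}
{\sigma n^{1/2}k^{-1/6}}\to\TW .
\]

\textup{(ii)} If the weights are regular and $0<a<9/13$, then, in distribution,
\[
\frac{T(n,k)-\mu(n+k)-\sigma\big(2\sqrt{nk}+c_1k+c_2k^{3/2}n^{-1/2}\big)}
{\sigma n^{1/2}k^{-1/6}}\to\TW .
\]
\end{theorem}

In particular, the limit in (\ref{BM}) is shifted by $c_1+\mu/\sigma$ at
$a=3/7$. Unless this constant vanishes, $3/7$ is the exact threshold for the
centering in (\ref{BM}).

The heuristic picture is as follows. With $\theta=\sqrt{k/n}$, an optimal path
spends about $\theta^{-2}$ steps in each row. The difference between the
discrete and Brownian models should then have an expansion in powers of
$\theta$, for each row. The terms of order $1$ and $\theta$ come from the third
and fourth cumulants, and from the corners of the path, each of which involves
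two rows. They can be absorbed by changing the variance and drift of the
Brownian motions and shifting each row in height and in time. What remains is of
order $k\theta^2$ in total, and this is smaller than $n^{1/2}k^{-1/6}$ when
$a<9/13$.

Several ingredients of the proof have antecedents. Lindeberg replacement was
applied to this problem in \cite{Sui}. Running a general dynamics against the
backward equation of a solvable one is the strategy of Quastel and Sarkar
\cite{QS} for exclusion processes. The constant $\alpha$ is that of Siegmund's
corrected diffusion approximation \cite{Sie}, and our correctors are an instance
of the perturbed test function method \cite{PSV}. A shift of the centering plays
a similar role for sparse random matrices \cite{LS}.

Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{further}
contains examples and discusses what is left open.

\section{Fluctuations of the passage-time}\label{proof}

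From now on $\mu=0$, $\sigma=1$, and all moments are finite. For independent
standard Brownian motions $B^{(r)}$, the Brownian passage time is
\[
L(t,k)=\sup_{0=u_0\leq\dots\leq u_k=t}\ \sum_{r=1}^k
\big[B^{(r)}_{u_r}-B^{(r)}_{u_{r-1}}\big].
\]
Let $W_1(X,Y)$ be the supremum of $|\EE f(X)-\EE f(Y)|$ over $1$-Lipschitz $f$.
We prove the following quantitative statement.

\begin{theorem}\label{quant}
Fix $a_0,\epsilon>0$. Let $n^{a_0}\leq k\leq n^{1-a_0}$ and $\theta=\sqrt{k/n}$.
For all large $n$, uniformly in $k$:

\textup{(i)} $W_1\big(T(n,k)-c_1k,\,L(n,k)\big)\leq
n^\epsilon\big(k\theta+\sqrt k+\theta^{-1}\big)$;

\textup{(ii)} for regular weights,
$W_1\big(T(n,k)-c_1k-c_2k\theta,\,L(n,k)\big)\leq
n^\epsilon\big(k\theta^2+\sqrt k+\theta^{-1}\big)$.
\end{theorem}

The two cases are treated together. In case (i) we put $\beta=0$ and
$\bar\theta=\theta$. In case (ii), $\beta$ is given by Lemma \ref{corrector} and
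$\bar\theta=\theta^2$.

\subsection{Notation and known results}

Fix $\delta>0$, sufficiently small in terms of $a_0$. Constants $C$ may depend
on $a_0$, $\delta$ and the weight distribution. We write $X\lesssim Y$, or
$X=O_*(Y)$, if $|X|\leq n^{C_*\delta}Y$ for large $n$, where $C_*$ is an
\emph{absolute} constant. A quantity is \emph{negligible} if it is $O(n^{-D})$
for every $D$. An event holds \emph{w.o.p.} (with overwhelming probability) if
its complement has negligible probability. Put
\[
\tau=2\lfloor n^{-4\delta}\theta^{-2}\rfloor,\qquad w=n^{-\delta}\theta^{-1},\qquad
v=1+\kappa_3\theta,\qquad
\nu=-\tfrac{\kappa_3}2\theta^2+\tfrac{\kappa_4}6\theta^3 .
\]
For functions of a vector $(y_r)$, let $Q_q=\sum_r\partial_r^q$ and
\[
\cA=\tfrac{\kappa_3}6Q_3+\tfrac{\kappa_4}{24}Q_4-\tfrac{v-1}2Q_2-\nu Q_1 .
\]

Let $\cE$ be the event that, in $[0,3n]\times[1,k]$, every sum of $s$
consecutive weights in a row, and every centred Brownian increment over a time
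at most $s$, has modulus at most $n^{\delta/4}\sqrt s$, for all $s\geq1$. It
holds w.o.p., by Rosenthal's inequality. We also condition each individual
weight to have modulus at most $n^{\delta/4}$. This preserves independence and
changes the expectations below by negligible amounts, which we do not display.

We use four known results.

(A) Let $M$ be a $k\times k$ Hermitian matrix with density
$\rho\propto\exp(-\tr M^2/2S)$. Let
$\lambda_m=\lambda^{(m)}_1\geq\dots\geq\lambda^{(m)}_m$ be the eigenvalues of its
top-left $m\times m$ corner. Then $(L(S,m))_{m\leq k}$ has the law of
$(\lambda_m)_{m\leq k}$. Under Lebesgue measure on Hermitian matrices, the array
$(\lambda_l^{(m)})$ has, on the set of interlacing arrays, a density proportional
to the Vandermonde determinant $V(\lambda^{(k)})$. See \cite{Bar} and
\cite[Section 4]{War}. Moreover $k^{1/6}(L(1,k)-2\sqrt k)\to\TW$ \cite{TW}.
Together with Gaussian concentration this gives
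\begin{equation}\label{guec}
\EE|\lambda_m-2\sqrt{Sm}|\leq C\sqrt S,\qquad
|\lambda_m-2\sqrt{Sm}|\lesssim\sqrt S\quad\text{w.o.p.}
\end{equation}

(B) For each $p>2$, the partial sums of $n$ weights can be coupled with a
Brownian motion so that their maximal difference exceeds
$x\in[n^{1/p},n^{1/2}]$ with probability at most $Cnx^{-p}$ \cite{KMT,Maj}. Take
$p$ large and couple the rows independently, as in \cite{BM}. Then, w.o.p., all
discrete and Brownian passage times across $m$ rows differ by at most
$Cmn^{\delta/4}$. (The coupling may depend on $D$; this is harmless.) In
particular, w.o.p.,
\begin{equation}\label{kmt}
|T(i,r)-2\sqrt{ir}|\lesssim r+\sqrt n\qquad(i\leq2n,\ r\leq k).
\end{equation}

(C) A convex $1$-Lipschitz function of independent variables in $[-1,1]$ is
further than $x$ from its mean with probability at most $Ce^{-x^2/C}$
\cite{Tal}. Hence $|T(i,r)-\EE T(i,r)|\lesssim\sqrt n$ w.o.p.\ in the same range.

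(D) Consider standard Brownian motions started from $y_1\leq\dots\leq y_m$, each
reflected upwards off the previous one. The position of the $r$th at time $s$ is
the maximum over $r'\leq r$ of $y_{r'}$ plus the passage time from $(0,r')$ to
$(s,r)$. The transition density is \cite[Section 4]{War}
\begin{equation}\label{warren}
q_s(y,y')=\det\big[\varphi_s^{(j-i)}(y_j'-y_i)\big]_{i,j\leq m}.
\end{equation}
Here $\varphi_s$ is the centred Gaussian density with variance $s$, and
derivatives of negative order are iterated integrals from $-\infty$.

\subsection{Two properties of the GUE corners}

The first lemma will show that only boundedly many rows matter at any one time.

\begin{lemma}\label{few}
Let $S\leq2n$ and $1\leq K\leq\min(k,CS\theta^2)$. Let
$h_1,\dots,h_K\in[-\infty,\infty)$ be deterministic and not all $-\infty$. There
is $J=J(\delta)$ such that, with probability at least $1-n^{-100}$:

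\textup{(a)} at most $J$ of the numbers $h_m+\lambda_m$, $m\leq K$, are within
$w$ of their maximum;

\textup{(b)} $\lambda_{m+J}-\lambda_m\geq w$ whenever $m+J\leq K$.
\end{lemma}

\begin{proof}
Let $R=n^{\delta/4}\sqrt{SK}$, and let $\mathcal B_m$ be the event that
$|\lambda_j|,|M_{jj}|\leq R$ for all $j\leq m$. Then $\mathcal B_K$ holds w.o.p.
Let $\gamma_1,\dots,\gamma_m$ be the coordinates of $(M_{j,m+1})_{j\leq m}$ in an
eigenbasis of the $m$th corner. For $x>\lambda_m$, the characteristic equation
shows that $\lambda_{m+1}>x$ if and only if
\[
|\gamma_1|^2>\phi(x):=(x-\lambda_m)\Big(x-M_{m+1,m+1}
-\sum_{l\geq2}\frac{|\gamma_l|^2}{x-\lambda_l^{(m)}}\Big).
\]
The variable $|\gamma_1|^2$ is exponential with mean $S$ and independent of the
other variables here. Since $x-\lambda_m\leq x-\lambda_l^{(m)}$, we have
$\phi'(x)\leq2x-\lambda_m-M_{m+1,m+1}$. So the conditional hazard rate of
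$\lambda_{m+1}$ is at most $4R/S$ on $(-\infty,R]$, provided
$|\lambda_m|,|M_{m+1,m+1}|\leq R$. As $8Rw/S\leq n^{-\delta/2}$, we obtain, for
every $x$ and conditionally on the $m$th corner,
\begin{equation}\label{hazard}
\PP(x<\lambda_{m+1}\leq x+2w,\ \mathcal B_{m+1})\leq
n^{-\delta/2}\,\PP(\lambda_{m+1}>x).
\end{equation}
Taking $x=\lambda_m$, we see that (b) fails on $\mathcal B_K$ with probability at
most $n^{1-J\delta/2}$.

For (a), fix $z$ and reveal the corners in order. Call $m$ a visit if
$h_m+\lambda_m>z$, and a shallow visit if also $h_m+\lambda_m\leq z+2w$. Sum
(\ref{hazard}) over the time of the next visit and use induction. This bounds by
$n^{-(J-1)\delta/2}$ the probability that $\mathcal B_K$ holds, there are at
least $J$ visits, and the first $J$ are shallow. If (a) fails on $\mathcal B_K$,
this event occurs for some $z\in w\mathbb Z$ within $R+2w$ of $\max_m h_m$. There
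are at most $n^2$ such $z$, so it suffices to take $J$ large.
\end{proof}

The second lemma computes the effect of the higher cumulants. Below, $f$ is
always smooth, with $f(0)=0$, $|f'|\leq1$ and $f'$ compactly supported. Such
functions suffice in the definition of $W_1$.

\begin{lemma}\label{flows}
Let $k\leq S\leq2n$ and $y_1<\dots<y_k$. Put $Y=\max_r(y_r+\lambda_{k+1-r})$ and
$\Phi(y)=\EE f(Y)$. Let $m_*$ be the value of $k+1-r$ at the maximum, and
$\theta_*=\sqrt{m_*/S}$. Then $\Phi$ is smooth near $y$, and
\[
|\cA\Phi(y)|\lesssim\EE(\theta_*-\theta)^2+\theta^4+\theta S^{-1/2}+\sqrt k/S .
\]
\end{lemma}

\begin{proof}
Let $\nabla$ be the matrix of operators $\nabla_{ij}=\partial/\partial M_{ji}$.
We first show that
\begin{equation}\label{radial}
Q_q\Phi(y)=(-1)^q\int f(Y)\,\tr(\nabla^q)\rho\;dM .
\end{equation}
Let $\psi_1,\dots,\psi_k$ be Schwartz functions and $x_1\leq\dots\leq x_k$. The
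integral of $\det[\psi_j(\lambda^{(k)}_l)]$ over the interlacing arrays with
$\lambda_m\leq x_m$ for all $m$ equals $\det[\psi_j^{(m-k-1)}(x_m)]_{m,j}$, up to
a sign depending on $k$ (compare \cite{Sas,War}). Indeed, integrating out
$\lambda^{(k)}_2,\dots,\lambda^{(k)}_k$ and adding rows replaces the
corresponding rows of the determinant by $\psi^{(-1)}(\lambda_l^{(k-1)})$,
$l<k$. Iterating gives $\pm\det[\psi_j^{(m-k)}(\lambda_m)]$. Now integrate
$\lambda_m$ over $[\lambda_{m-1},x_m]$ for $m=k,\dots,1$, with
$\lambda_0=-\infty$. For $m>1$ the lower limit gives a copy of row $m-1$, so it
does not contribute.

It follows that applying $\sum_m\partial_{x_m}^q$ to this integral amounts to
applying $\sum_l\partial_l^q$ to the integrand. The function $V\rho$ is such a
determinant, and Harish-Chandra's formula \cite{HC} states that
$\sum_l\partial_l^q(V\rho)=V\tr(\nabla^q)\rho$. By (A), with $x_{k+1-r}=z-y_r$,
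this proves (\ref{radial}) for the functions $1_{(-\infty,z]}$. Integrating in
$z$ gives it for $f$.

Let $\be_m$ be a unit top eigenvector of the $m$th corner, extended by zeros.
Almost surely $\nabla f(Y)=f'(Y)\be_{m_*}\be_{m_*}^*$. One integration by parts
in (\ref{radial}) gives
\[
Q_q\Phi=S^{1-q}\,\EE\big[f'(Y)\,\be_{m_*}^*P_q\be_{m_*}\big],
\]
where $P_q\rho=(-S\nabla)^{q-1}\rho$. Direct differentiation yields
\[
P_1=I,\quad P_2=M,\quad P_3=M^2-SkI,\quad P_4=M^3-2SkM-S(\tr M)I .
\]
For fixed $m$ write $M\be_m=\lambda_m\be_m+\bb$. Given the $m$th corner, $\bb$ is
a complex Gaussian vector in the last $k-m$ coordinates, with variance $S$ in
each. We have
\[
\be_m^*M^2\be_m=\lambda_m^2+|\bb|^2,\qquad
\be_m^*M^3\be_m=\lambda_m^3+2\lambda_m|\bb|^2+\bb^*M\bb .
\]
W.o.p., for all $m$, we have $|\bb|^2=S(k-m)+O_*(S\sqrt k)$,
$|\bb^*M\bb|\lesssim S^{3/2}k$, $|\tr M|\lesssim\sqrt{Sk}$, and (\ref{guec}).
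Hence $S^{1-q}\be_m^*P_q\be_m=q(m/S)^{(q-1)/2}$, with no error for $q=1$, an
error $O_*(S^{-1/2})$ for $q=2$, and an error $O_*(\sqrt k/S)$ for $q=3,4$. By
the choice of $v$ and $\nu$,
\[
\cA\Phi=\EE\Big[f'(Y)\Big(\tfrac{\kappa_3}2(\theta_*-\theta)^2
+\tfrac{\kappa_4}6(\theta_*^3-\theta^3)\Big)\Big]
+O_*\big(\theta S^{-1/2}+\sqrt k/S\big).
\]
Finally $|\theta_*^3-\theta^3|\leq C((\theta_*-\theta)^2+\theta^4)$, since
$\theta_*,\theta\leq1$.
\end{proof}

\subsection{The gap between two rows}

In this subsection the weights are not truncated. Let $\Sigma_j$ be the random
walk with steps $\omega'-\omega$, and let $\Delta$ be the first time it is
negative, so that $H=-\Sigma_\Delta$. Define
\[
\cU(\cdot)=\EE\sum_{j=1}^\Delta1(\Sigma_j\in\cdot),\qquad
P\phi(d)=\EE\phi(d^++\omega'-\omega).
\]
On $(-\infty,0)$ the measure $\cU$ is the law of $-H$. On $[0,\infty)$ it gives
bounded mass to unit intervals, by duality. Also
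$\PP(\Delta>s)\leq Cs^{-1/2}$ \cite[Chapter XII]{Fel}, and $H$ has all moments
\cite{Don}. Put
\[
s_1(d)=\frac{(d^+-\alpha)^2-(d-\alpha)^2}2,\qquad
\tilde s(d)=\frac{(d^+-\alpha)^3-(d-\alpha)^3}6+\frac{1-\beta}2\,d^-,
\]
where $d^\pm=\max(\pm d,0)$. The definition of $\alpha$ says exactly that
\begin{equation}\label{centred}
\int s_1\,d\cU=\EE s_1(-H)=0 .
\end{equation}
Call a function \emph{localized} if it is $O(d^{-D})$ as $d\to+\infty$ for every
$D$, and is bounded by $C(1+|d|)^3$. In the lattice case, functions of $d$ are
considered only on the lattice generated by $\omega'-\omega$.

\begin{lemma}\label{corrector}
Suppose that the weights are regular. There is a localized $\chi_1$ with
$\chi_1-P\chi_1=s_1$. Put
\[
s_2(d)=\tilde s(d)+\EE\big[\omega\,\chi_1(d^++\omega'-\omega)\big],
\]
and let $\beta$ be the unique number for which $\int s_2\,d\cU=0$. Then there is
a localized $\chi_2$ with $\chi_2-P\chi_2=s_2$.
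\end{lemma}

\begin{proof}
Let $s$ be localized, with $\int s\,d\cU=0$. Let $U$ be the renewal measure of
$H$, including the atom at $0$. For $x\geq0$ put
\[
z(x)=\int s(x+y)\,\cU(dy),\qquad G(x)=(U*z)(x)=\int_{[0,x]}z(x-y)\,U(dy).
\]
Cutting the walk at its descending ladder times shows that $G(x)$ is the
expected sum of $s(x+\Sigma_j)$ over $j\geq1$, up to and including the first
negative position. Since $G(0)=z(0)=0$, a first-step decomposition shows that
$\chi(d)=s(d)+G(d^+)-G(\infty)$ solves $\chi-P\chi=s$. It remains to show that
$G$ converges faster than any power.

The Wiener--Hopf factorization \cite[Chapter XVIII]{Fel} gives
$1-|\EE e^{i\xi\omega}|^2\leq2|1-\EE e^{i\xi H}|$. So in the lattice case $H$
has the same span as $\omega'-\omega$, and in Cram\'er's case
$\liminf_{|\xi|\to\infty}|1-\EE e^{i\xi H}|>0$. Stone's renewal theorem
\cite{Sto} then states that $U(\{x\})$ in the first case, and $U([0,x])-x/\EE H$
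in the second, converge with error $O(x^{-D})$ for every $D$. This settles the
lattice case.

In Cram\'er's case, integration by parts gives
$U*z=\int_0^\infty z/\EE H+O(x^{-D})$ whenever $z$ has bounded variation, tends
to $0$, and has variation $O(x^{-D})$ on $[x,\infty)$ for every $D$. For $s=s_1$
we have $z(x)=\EE s_1(x-H)$, and both $z$ and $z'$ have these properties. Since
$G'=U*z'$ and $\int_0^\infty z'=0$, both $\chi_1$ and $\chi_1'$ are localized.
Then so are $s_2$ and $s_2'$, and the function $z$ associated with $s_2$ has the
required properties. The number $\beta$ is well defined because
$\int d^-\,\cU(dd)=\EE H>0$.
\end{proof}

\subsection{Finitely many rows}

Let $\cR$ be a set of at most $J^2$ rows. Call $r$ a \emph{wall} if both $r-1$
and $r$ lie in $\cR$. Let $\cW$ be the set of $y\in\RR^\cR$ with
$y_r\geq y_{r-1}$ at every wall, and use the supremum norm. Fix an integer $t$
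and a $1$-Lipschitz function $F$ on $\cW$. We consider three objects.

\emph{The Brownian system.} Start Brownian motions with variance $v$ and drift
$\nu$ from $y\in\cW$ at time $u$, reflected at the walls as in (D). Let
$\Psi(u,y)$ be the expected value of $F$ at time $t+2\tau$.

\emph{The discrete system.} From any state at time $t-\tau/2$, run the chain
\begin{equation}\label{chain}
x_r(u+1)=x_r(u)+d_r(u)^-+\omega_r(u).
\end{equation}
The $\omega_r(u)$ are independent weights. The gap $d_r$ is $x_r-x_{r-1}$ at
walls and $+\infty$ elsewhere. In the lattice case we assume that the initial
gaps lie in the lattice. Put $y_r(u)=x_r(u)-\alpha r$, and let $\cS(u)$ be the
set of walls with $d_r(u)\leq n^\delta$.

\emph{A small perturbation of it.} Let $b_r\in[0,C]$ satisfy
$b_r-b_{r-1}=1-\beta$ at each wall. For integers $u\in[t,t+\tau]$, let
$\bar y(u)\in\cW$ be a random vector of the form
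\begin{equation}\label{ybar}
\bar y_r(u)=y_r(u)+\xi_r+p_r,\qquad|\xi_r|,|p_r|\leq Cn^{\delta/4}.
\end{equation}
We assume that, given $x(u)$, the $\xi_r$ are independent and centred with
variances $b_r$, and that $p_r=0$ unless $r\in\cS(u)$.

\begin{proposition}\label{finite}
Uniformly in $\cR$, $F$ and the initial state,
\[
\EE\Psi(t+\tau,\bar y(t+\tau))-\EE\Psi(t,\bar y(t))
=\sum_{u=t}^{t+\tau-1}\EE\,\cA\Psi(u,\bar y(u))+O_*(\bar\theta).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the function $\Psi$.} Let $y'$ be ordered, and let $y$ be within
distance $1$ of an ordered vector. We claim that $q_1(y,y')$ and each of its
$y$-derivatives are bounded by $Ce^{-|y'-y|}$. In the term of (\ref{warren})
indexed by a permutation $\pi$, put $z_j=y_j'-y_{\pi(j)}$. The $j$th factor is at
most $Ce^{-z_j^2/4}$, unless $\pi(j)>j$ and $z_j>0$, in which case it is at most
$C(1+z_j)^C$. In that case there is $j'>j$ with $\pi(j')\leq j$. The $j'$th
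factor is then of the first kind, and $z_{j'}\geq z_j-2$. So the term is at most
$Ce^{-\max|z_j|}$. The monotone matching minimizes the largest displacement, so
$\max|z_j|\geq|y'-y|-2$, and the claim follows.

Taking a product over the intervals of $\cR$, formula (\ref{warren}) extends
$\Psi$ smoothly outside $\cW$. The kernel still has integral $1$ there, by
analyticity in $y$, so we may subtract a constant from $F$ when differentiating.
By scaling, for $u\in[t,t+\tau]$ and $y$ within $\sqrt\tau/2$ of $\cW$, every
spatial derivative of order $1\leq q\leq8$ satisfies
\begin{equation}\label{deriv}
|\partial^q\Psi|\leq C\tau^{(1-q)/2}\lesssim\theta^{q-1}.
\end{equation}
From (\ref{warren}) we also read off
\begin{equation}\label{pde}
\partial_u\Psi+\tfrac v2Q_2\Psi+\nu Q_1\Psi=0,\qquad
\partial_r\Psi=0\ \text{ on }\{y_r=y_{r-1}\}\text{ for each wall }r.
\end{equation}

On this hyperplane all tangential derivatives of $\partial_r\Psi$ vanish. Thus
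$(\partial_r+\partial_{r-1})^2\partial_r\Psi=0$ there. Differentiating the first
equation in (\ref{pde}) gives $(\partial_r^2+\partial_{r-1}^2)\partial_r\Psi=0$
as well. Therefore
\begin{equation}\label{wall}
\partial_{r-1}\partial_r^2\Psi=0,\qquad
\partial_{r-1}^2\partial_r\Psi=-\partial_r^3\Psi\qquad\text{on }\{y_r=y_{r-1}\}.
\end{equation}
Let $y^r$ be $y$ with $y_r$ replaced by $y_{r-1}$, and set
\[
A_r=\partial_r^2\Psi(u,y^r)\lesssim\theta,\qquad
A_r'=\partial_r^3\Psi(u,y^r)\lesssim\theta^2 .
\]
If $r-1$ is also a wall and $y_r=y_{r-1}=y_{r-2}$, the two boundary conditions
give $\partial_r^2\Psi=-\partial_{r-1}\partial_r\Psi=0$. Hence
\begin{equation}\label{corner}
|A_r|\lesssim\theta^2\qquad\text{if $r-1$ is a wall and }|y_{r-1}-y_{r-2}|\lesssim1 .
\end{equation}

Put $\Psi^\circ=\Psi+\frac12\sum_rb_r\partial_r^2\Psi$. For $|z|\lesssim1$,
Taylor's formula and (\ref{deriv})--(\ref{wall}) give
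\begin{multline}\label{taylor}
\partial_r\Psi^\circ(u+1,y^r+z)=A_r(z_r-z_{r-1})
+\tfrac12A_r'\big(z_r^2-z_{r-1}^2+1-\beta\big)\\
+(z_r-z_{r-1})\sum_{j\neq r,r-1}z_j\,\partial_j\partial_r^2\Psi(u,y^r)+O_*(\theta^3).
\end{multline}

\emph{Step 2: the chain.} From (\ref{chain}) we get
$d_r(u+1)^-\leq d_{r-1}(u)^-+2n^{\delta/4}$. So for $u\geq t$ all gaps are at
least $-Cn^{\delta/4}$, and (\ref{deriv}) applies near $y(u)$. By (B), the chain
is w.o.p.\ within $Cn^{\delta/4}$ of a system of reflected Brownian motions,
started from the running maximum in $r$ of $x(t-\tau/2)$ on each interval. The
density bound of Step 1 therefore gives, for $u\in[t,t+\tau]$,
\begin{equation}\label{occ}
\PP(|\cS(u)|\geq1)\lesssim\theta,\qquad\PP(|\cS(u)|\geq2)\lesssim\theta^2 .
\end{equation}
For $r\in\cS(u)$ we have $|\partial_r\Psi|\lesssim\theta$ near $y(u)$, by
(\ref{pde}). Expanding (\ref{ybar}) and using (\ref{occ}), we find
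\begin{equation}\label{ends}
\begin{aligned}
\EE\Psi(u,\bar y(u))&=\EE\Psi^\circ(u,y(u))+O_*(\theta^2),\\
\EE\cA\Psi(u,\bar y(u))&=\EE\cA\Psi(u,y(u))+O_*(\theta^4).
\end{aligned}
\end{equation}

\emph{Step 3: one step.} Let $\EE_u$ denote expectation given the past of the
chain at time $u$. Write $y=y(u)$ and $\vec\omega=(\omega_r(u))_r$. Up to
derivatives of order five, averaging over $\vec\omega$ acts as
\[
1+\tfrac12Q_2+\tfrac{\kappa_3}6Q_3+\tfrac{\kappa_4}{24}Q_4+\tfrac18Q_2^2 .
\]
Expand also in $u$, using (\ref{pde}). The terms in $Q_2^2$ cancel, and we get
\[
\EE_u\Psi^\circ(u+1,y+\vec\omega)-\Psi^\circ(u,y)=\cA\Psi(u,y)+O_*(\theta^4).
\]
Now add the pushes $d_r^-$ one at a time. With $e_r$ the coordinate vectors,
\begin{equation}\label{step}
\EE_u\Psi^\circ(u+1,y(u+1))-\Psi^\circ(u,y)
=\cA\Psi(u,y)+\sum_{r\in\cS(u)}I_r+O_*(\theta^4),
\end{equation}
where
\[
I_r=\EE_u\int_0^{d_r^-}\partial_r\Psi^\circ
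\Big(u+1,\,y+\vec\omega+\sum_{j<r}d_j^-e_j+se_r\Big)\,ds .
\]
If $r-1\notin\cS(u)$, we apply (\ref{taylor}) with $z_{r-1}=\omega_{r-1}$ and
$z_r=d_r-\alpha+s+\omega_r$. If $r-1\in\cS(u)$, we use (\ref{corner}). The result
is
\begin{align}
I_r&=A_rs_1(d_r)+O_*(\theta^2)&&\text{for all }r\in\cS(u),\label{I1}\\
I_r&=A_rs_1(d_r)+A_r'\tilde s(d_r)+O_*(\theta^3)&&\text{if }\cS(u)=\{r\}.\label{I2}
\end{align}

\emph{Step 4: case} (ii). For each wall let
$X_r(u)=\chi_1(d_r)A_r+\chi_2(d_r)A_r'$. By (\ref{occ}),
$\EE|X_r(u)|\lesssim\theta^2$. Consider the increment $\EE_uX_r(u+1)-X_r(u)$.

If $r\notin\cS(u)$, it is negligible. If $r\in\cS(u)$, it equals
$-A_rs_1(d_r)+O_*(\theta^2)$. This follows from (\ref{corner}) when
$r-1\in\cS(u)$. Otherwise $d_r(u+1)=d_r^++\omega_r-\omega_{r-1}$, and it follows
from Lemma \ref{corrector}.

If $\cS(u)=\{r\}$ we need one more order. By (\ref{wall}), the amplitude $A_r$
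changes in one step by
\[
\omega_{r-1}A_r'+\sum_{j\neq r,r-1}\omega_j\,\partial_j\partial_r^2\Psi(u,y^r)+O_*(\theta^3).
\]
The middle sum is centred and independent of $d_r(u+1)$. So the increment is
\[
A_r(P-1)\chi_1(d_r)+A_r'\Big(\EE\big[\omega\chi_1(d_r^++\omega'-\omega)\big]
+(P-1)\chi_2(d_r)\Big)+O_*(\theta^3).
\]
By Lemma \ref{corrector} and (\ref{I2}), this equals $-I_r+O_*(\theta^3)$.

Thus the conditional mean increment of $\Psi^\circ+\sum_rX_r$ is $\cA\Psi$ plus
an error
\[
O_*\big(\theta^4+\theta^31_{|\cS(u)|=1}+\theta^21_{|\cS(u)|\geq2}\big).
\]
By (\ref{occ}) this error has expectation $O_*(\theta^4)$. Summing over
$\tau\leq\theta^{-2}$ steps and using (\ref{ends}) proves case (ii).

\emph{Step 5: case} (i). By (\ref{occ})--(\ref{I1}), it is enough to show for
each wall $r$ that
\begin{equation}\label{exc}
\EE\sum_{u=t}^{t+\tau-1}A_r(u)s_1(d_r(u))=O_*(\theta).
\end{equation}
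Let $u_1<\dots<u_{l_*}$ be the times in this sum at which $d_r<0$. Start a walk
from $0$ at time $u_l$, with steps $\omega_r(u)-\omega_{r-1}(u)$. Suppose that it
first becomes negative after $\Delta_l$ steps, at $-H_l$. By (\ref{centred}),
$\sum_lA_r(u_l)s_1(-H_l)$ has negligible mean. (Truncating the weights changes
the law of $H$ negligibly, because $\PP(\Delta>s)\leq Cs^{-1/2}$.)

Let $l<l_*$. Pushes of $x_{r-1}$ only decrease $d_r$, so
$u_{l+1}\leq u_l+\Delta_l$. If $x_{r-1}$ is not pushed during $[u_l,u_{l+1})$,
then $d_r(u_{l+1})=-H_l$. If it is pushed at a time $u$ in this interval, then
$|A_r(u)|\lesssim\theta^2$ by (\ref{corner}). On $\cE$ we have
$|A_r(u)-A_r(u')|\lesssim\theta^2|u-u'|^{1/2}$. So in both cases
\[
\big|A_r(u_{l+1})s_1(d_r(u_{l+1}))-A_r(u_l)s_1(-H_l)\big|
\lesssim\theta^2\sqrt{\min(\Delta_l,\tau)} .
\]
The two unmatched terms are $O_*(\theta)$. Given the past at time $u_l$, the
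square root has mean at most $C\log\tau$. Finally $\EE l_*\lesssim\tau\theta$ by
(\ref{occ}). This proves (\ref{exc}).
\end{proof}

\subsection{Interpolation between the two models}

Let $N=n+\beta k$. Take Brownian motions $W^{(r)}$ with variance $v$ and drift
$\nu$, independent of each other and of the weights. Let $g_r(t)$ be their
passage time from $(t,r)$ to $(N,k)$. It is nonincreasing in $r$. By time
reversal and (A), the vector $(g_r(t))_r$ has the law of
$(\lambda_{k+1-r}+\nu(N-t))_r$ with $S=S_t:=v(N-t)$.

For integer $t$ put
\[
i_r(t)=\lfloor t-\beta r\rfloor,\qquad
\Lambda_t=\{(i,r):0\leq i\leq i_r(t),\ 1\leq r\leq k\}.
\]
Let $T_r(t)$ be the largest weight of a path from $(0,1)$ to $(i_r(t),r)$ inside
$\Lambda_t$, or $-\infty$ if there is none. Let $Z_{t,r}$ be independent centred
Gaussians with variances $t-\beta r-i_r(t)$, truncated in the same way as the
weights. Define
\[
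h_r(t)=T_r(t)-\alpha r+Z_{t,r},\qquad\bar h_r(t)=\max_{r'\leq r}h_{r'}(t),\qquad
Y_t=\max_r\big(h_r(t)+g_r(t)\big).
\]
So $Y_t$ uses the weights before time $t$ and Brownian motions afterwards.
Replacing $h$ by $\bar h$ does not change it.

The comparison takes a rough estimate of $T$ as input. Let $E$ satisfy
$k\theta+\sqrt n\leq E\lesssim k+\sqrt n$. We say that \emph{$E$ is admissible}
if, w.o.p.,
\begin{equation}\label{adm}
\begin{aligned}
T(i,r)&\leq\theta i+r/\theta+c_1r+E&&(i\leq2n,\ r\leq k),\\
T(i,r)&\geq\theta i+r/\theta+c_1r-E&&\big(i\leq n,\ r=\min(k,\lfloor\theta^2i\rfloor+1)\big).
\end{aligned}
\end{equation}
We will use the identity
\begin{equation}\label{tangent}
2\sqrt{ir}=\theta i+r/\theta-\big(\sqrt{\theta i}-\sqrt{r/\theta}\big)^2 .
\end{equation}

\begin{proposition}\label{compare}
If $E$ is admissible, then
\[
W_1\big(T(n,k)-\alpha k,\ g_1(0)\big)\lesssim k\bar\theta+\theta E+\theta^{-1}.
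\]
\end{proposition}

\begin{proof}
Throughout, $m$ stands for $k+1-r$.

\emph{Step 1: location of the maximum.} Put $\theta_1=\theta/\sqrt v$ and
\[
\Gamma_t(m)=\Big(\sqrt{\theta_1S_t}-\sqrt{m/\theta_1}\Big)^2
=\frac{S_t}{\theta_1}\Big(\sqrt{m/S_t}-\theta_1\Big)^2 .
\]
We claim that there is $E'$ with $E\leq E'\lesssim E$ and the following
property. W.o.p., for all $r$ and all integers $s,t\in[\tau,N-k]$ with
$|s-t|\leq3\tau$,
\begin{equation}\label{loc}
\bar h_r(s)+g_r(t)\leq\max_{r'}\big(h_{r'}(s)+g_{r'}(t)\big)-\Gamma_t(m)+E' .
\end{equation}
Since $1/\theta+c_1-\alpha=1/\theta_1+O(\theta)$, the first bound in (\ref{adm})
gives $\bar h_r(s)\leq\theta s+r/\theta_1+CE$. By (\ref{guec}) and
(\ref{tangent}),
\[
g_r(t)=\theta_1S_t+\nu(N-t)+m/\theta_1-\Gamma_t(m)+O_*(\sqrt n).
\]
For a matching lower bound take $i=(s-\lceil|\beta|k\rceil)^+$, and $r$ as in
the second line of (\ref{adm}). Go optimally to $(i,r)$ and then horizontally to
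$(i_r(s),r)$. This path lies in $\Lambda_s$, so
$h_r(s)\geq\theta s+r/\theta_1-O_*(E)$. For this $r$ we have
$\Gamma_t(m)\leq\theta_1^{-1}|\theta_1^2S_t-m|\leq C(k\theta+\theta^{-1})\leq CE$.
The claim follows.

Let $t_1$ be the largest multiple of $\tau$ with $N-t_1\geq n^\delta E'/\theta$.
Note that $N-t_1\geq n^\delta k$. Put $K_t=\min(k,\lceil4\theta^2(N-t)\rceil)$.
For $t\leq t_1+2\tau$ and $m>K_t$ we have $\Gamma_t(m)\geq m/(4\theta_1)$, and
hence
\begin{equation}\label{far}
\Gamma_t(m)-E'\geq mw .
\end{equation}

\emph{Step 2: reduction to finitely many rows.} Fix a multiple $t$ of $\tau$ with
$2\tau\leq t<t_1$. Abbreviate $h_r=h_r(t-\tau)$, $g_r=g_r(t+2\tau)$ and
$K=K_{t+2\tau}$, and put $Y^*=\max_r(h_r+g_r)$. Let $\cF$ be generated by the
weights in $\Lambda_{t-\tau}$, the $Z_{t-\tau,r}$, and the Brownian increments
after time $t+2\tau$. Let $\cG\in\cF$ be the event that:
\begin{itemize}
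\item $h_r+g_r\leq Y^*-mw$ whenever $m>K$;
\item the set $\mathcal N=\{r:h_r+g_r\geq Y^*-w\}$ has at most $J$ elements;
\item $g_r-g_{r+J}\geq w$ whenever $k-K<r\leq k-J$.
\end{itemize}
By (\ref{loc}), (\ref{far}) and Lemma \ref{few}, applied conditionally on $h$,
we have $\PP(\cG)\geq1-2n^{-100}$. On $\cG$, let $\cR$ be the set of rows which
lie in $[r,r+J)$ for some $r\in\mathcal N$.

Let $u\in[t,t+\tau]$ be an integer and let $z\in[0,1]^k$ be nondecreasing. The
quantity $\max_r(\bar h_r(u)+z_r+g_r(u))$ is a maximum over paths which are
discrete inside $\Lambda_u$ and Brownian after time $u$. For such a path, let $r$
be the row of the last vertex before it first leaves $\Lambda_{t-\tau}$. This
vertex is within $|\beta|+1$ of $(i_r(t-\tau),r)$. Let $r'$ be the row of the
path at time $t+2\tau$. In between, its horizontal length is at most
$3\tau+C(r'-r+1)$. So on $\cE$ its value is at most
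\[
h_r+g_{r'}+(r'-r+1)wn^{-\delta/2}.
\]
On the other hand, a path which stays in a row attaining $Y^*$ during this period
achieves at least $Y^*-wn^{-\delta/2}$. On $\cG\cap\cE$, the three conditions
therefore force an optimal path to have $m\leq K$, $r'<r+J$ and
$r\in\mathcal N$. Thus it stays in $\cR$ from that last vertex until time
$t+2\tau$. Call paths with this property \emph{restricted}, and use the same word
for their initial segments.

We now put the restricted maximum in the form of Proposition \ref{finite}. Fix an
integer $C_0>|\beta|J^2+1$. Let $r$ belong to a maximal interval of $\cR$ with
lowest row $r_0$. For $u\geq t-\tau/2$, let $x_r(u)$ be the largest weight of a
restricted path to
\[
\big(i_{r_0}(u)-C_0-(r-r_0),\ r\big).
\]
It is finite because $r_0\in\mathcal N$. For each $u$ these vertices lie on an
antidiagonal, outside $\Lambda_{t-\tau}$. So, given $\cF$ and $x(t-\tau/2)$, the
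process $x$ is the chain (\ref{chain}). In the lattice case its gaps lie in the
lattice, since they are differences of sums of equally many weights.

Let $\bar y_r(u)$ be defined as $\bar h_r(u)$ is, but using only restricted paths
ending in the rows $r_0,\dots,r$. Let $\xi_r$ be $Z_{u,r}$ plus the sum of the
weights in row $r$ after the antidiagonal, up to column $i_r(u)$. Its variance is
\[
b_r=u-\beta r-i_{r_0}(u)+C_0+r-r_0 .
\]
This does not depend on $u$, and $b_r-b_{r-1}=1-\beta$. Every path counted in
$\bar y_r(u)$ crosses the antidiagonal and has boundedly many vertices after it.
Since all gaps are at least $-Cn^{\delta/4}$, the representation (\ref{ybar})
holds. If $d_r(u)>n^\delta$, it is optimal to cross in row $r$, so that $p_r=0$.

Define $\Psi$ from $F(y)=f(\max_{r\in\cR}(y_r+g_r))$, and put
\[
\Phi_u(y)=\EE f\big(\max_r(y_r+g_r(u))\big).
\]
All the passage times involved have second moment at most $n^{10}$. By the
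Cauchy--Schwarz inequality, we have shown that, uniformly in $z$,
\begin{equation}\label{reduce}
\EE\Phi_u(\bar h(u)+z)=\EE\big[1_\cG\Psi(u,\bar y(u)+z)\big]+O(n^{-40}).
\end{equation}
On the right, $z$ is restricted to its coordinates in $\cR$.

\emph{Step 3: summation.} Let $\zeta_1,\dots,\zeta_k$ be independent of each
other and of everything else. We take $\zeta_r=n^{-4}(r+\zeta_r')$, where
$\zeta_r'$ has a fixed smooth density with compact support in $(0,1)$. Let
$\varpi$ be the density of $\zeta$, and $\cA^*$ the adjoint of $\cA$. Then
$\|\cA^*\varpi\|_1\leq Ckn^{16}$. Integrate (\ref{reduce}) against
$\cA^*\varpi(z)$, and use (\ref{deriv}) to remove $\zeta$ on the right. This
gives
\[
\EE\cA\Phi_u(\bar h(u)+\zeta)=\EE\big[1_\cG\cA\Psi(u,\bar y(u))\big]+O_*(\theta^4).
\]
Combining this with Proposition \ref{finite} and with (\ref{reduce}) at $z=0$,
\begin{equation}\label{slab}
\EE f(Y_{t+\tau})-\EE f(Y_t)=\sum_{u=t}^{t+\tau-1}\EE\cA\Phi_u(\bar h(u)+\zeta)
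+O_*(\bar\theta).
\end{equation}
The vector $\bar h(u)+\zeta$ is strictly increasing and independent of $g(u)$, so
Lemma \ref{flows} applies. By (\ref{loc}), w.o.p.\ $\Gamma_u(m_*)\leq E'+1$,
which means $(\theta_*-\theta_1)^2\lesssim\theta E/S_u$. Also
$\theta_1-\theta=O(\theta^2)$. So the $u$th summand is
\[
O_*\big(\theta E/S_u+\theta^4+\theta S_u^{-1/2}+\sqrt k/S_u\big).
\]
There are at most $2n/\tau\lesssim k$ values of $t$, and
$\theta E\geq k\theta^2+\sqrt k$. Summing (\ref{slab}) gives
\begin{equation}\label{middle}
|\EE f(Y_{t_1})-\EE f(Y_{2\tau})|\lesssim k\bar\theta+\theta E .
\end{equation}

\emph{Step 4: the two ends.} On $\cE$, each finite $h_r(2\tau)$ has modulus at
most $rwn^{-\delta/2}$. So does the Brownian passage time from $(0,1)$ to
$(2\tau,r)$. By Lemma \ref{few}(b) with $K=k$, both $Y_{2\tau}$ and $g_1(0)$ are
then within $Cw$ of $g_1(2\tau)$, outside an event of probability $2n^{-100}$.
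Hence
\begin{equation}\label{start}
\EE|Y_{2\tau}-g_1(0)|\leq C\theta^{-1}.
\end{equation}

For the other end, put $k_0=\theta^2(N-t_1)\lesssim\theta E$. In each row, use
(B) to couple the weights to the right of $i_r(t_1)$ with a Brownian motion
$B^{(r)}$, extended independently to the left. Set
$W^{(r)}(s)=\sqrt v\,B^{(r)}(s-\beta k)+\nu s$. These processes are independent
of $h(t_1)$, so $Y_{t_1}$ has the same law as before.

Consider a vertex in row $r$ within $O(1)$ of column $i_r(t_1)$. We claim that,
w.o.p., its passage time to $(n,k)$ is $g_r(t_1)+O_*(m+k_0)$. On $\cE$, moving
the starting point horizontally by $O(m)$ changes a discrete or Brownian passage
time across $m$ rows by $O_*(m)$. We may therefore start both from a common
column which lies to the right of $\Lambda_{t_1}$ in these $m$ rows. There (B)
gives an error $O_*(m)$. The drift contributes $O(k_0)$. By (\ref{guec}), the
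factor $\sqrt v$ contributes $O_*(\theta\sqrt{(N-t_1)m})\lesssim k_0+m$. This
proves the claim.

Splitting paths where they first leave $\Lambda_{t_1}$, we obtain, w.o.p.,
\[
T(n,k)-\alpha k=\max_r\big(h_r(t_1)+g_r(t_1)+O_*(m+k_0)\big).
\]
By (\ref{loc}) and (\ref{far}), rows with $m>K_{t_1}$ do not attain this maximum,
nor the one defining $Y_{t_1}$. Here we use that $w\geq n^{a_0/2-\delta}$ and
that $\delta$ is small. Since $K_{t_1}\leq Ck_0$, we get
$\EE|T(n,k)-\alpha k-Y_{t_1}|\lesssim\theta E$. Together with (\ref{middle}) and
(\ref{start}), this completes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{quant}]
The variable $g_1(0)$ has the law of $L(vN,k)+\nu N$. By Brownian scaling and
(\ref{guec}),
\[
W_1\big(L(vN,k)-2\sqrt{vNk},\ L(n,k)-2\sqrt{nk}\big)\leq C\theta\sqrt n=C\sqrt k .
\]
Expanding with $N=n(1+\beta\theta^2)$ gives
\[
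2\sqrt{vNk}+\nu N+\alpha k=2\sqrt{nk}+\Big(\alpha+\frac{\kappa_3}2\Big)k
+\Big(\beta-\frac{\kappa_3^2}4+\frac{\kappa_4}6\Big)k\theta+O(k\theta^2).
\]
By (\ref{kmt}) and (\ref{tangent}), some $E\lesssim k+\sqrt n$ is admissible.
Case (i) of Proposition \ref{compare}, with $\delta$ small enough, now gives part
(i).

For part (ii) it suffices, in the same way, to find an admissible
$E\lesssim k\theta+\sqrt n$. We check (\ref{adm}) in three regions.

If $r\leq\sqrt n$, the estimate (\ref{kmt}) is enough. If $r>\sqrt n$ and
$i<r/(4\theta^2)$, only the upper bound is needed. The square in (\ref{tangent})
is then at least $r/(4\theta)$, which absorbs the error $O_*(r)$ in (\ref{kmt}).
If $r>\sqrt n$ and $r/(4\theta^2)\leq i\leq2n$, we apply part (i) to $T(i,r)$,
with $\min(a_0/2,1/3)$ in place of $a_0$. With (\ref{guec}) and (C), this gives
\[
T(i,r)=2\sqrt{ir}+c_1r+O_*(k\theta+\sqrt n)\quad\text{w.o.p.}
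\]
Now (\ref{adm}) follows from (\ref{tangent}), since the square there is at most
$\theta^{-1}\leq\sqrt n$ at the points where the lower bound is required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Subtracting $\mu(n+k)$ and dividing by $\sigma$ reduces us to normalized weights.
By (A), $(L(n,k)-2\sqrt{nk})/(n^{1/2}k^{-1/6})\to\TW$. It remains to compare the
errors in Theorem \ref{quant} with $n^{1/2-a/6}$. The term $\theta^{-1}$ is
smaller by a power of $n$ for all $a>0$. The same holds for $\sqrt k$ when
$a<3/4$, for $k\theta$ when $a<3/5$, and for $k\theta^2$ when $a<9/13$.
\end{proof}

\section{Further remarks}\label{further}

\subsection{Larger values of $a$}

Bodineau and Martin \cite{BM} suggested that universality might be provable up
to $a=3/4$, and it is expected for all $a\leq1$. We do not reach either value.
The error $k\theta^2$ includes the times at which two adjacent gaps are both of
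order one. We expect these three-row collisions to contribute a term of exactly
this order. Going further would seem to require showing that this term is nearly
independent of the passage time, which we have not done.

We have also made no attempt to optimize the number of moments. For heavy-tailed
weights, Theorem \ref{main} does not replace (\ref{BM}).

\subsection{The constants}

For exponential and geometric weights, $H$ is again exponential or geometric, and
the lack of memory gives $\chi_1=s_1$. One finds $\alpha=-\kappa_3/2$ in both
cases. Moreover $\beta=0$ for exponential weights, and $\beta=1/(12\sigma^2)$ for
geometric weights on the integers. Thus $c_1=c_2=0$, in agreement with the exact
limit shape $\mu(n+k)+2\sigma\sqrt{nk}$ of \cite{Joh}.

For symmetric weights, $c_1=\alpha<0$. For example, $c_1=-1$ for uniform $\pm1$
weights, and $c_1=\zeta(1/2)/\sqrt\pi\approx-0.82$ for Gaussian weights (see
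\cite{Sie}), where $\zeta$ is the Riemann zeta function. So for centred symmetric
weights, (\ref{BM}) fails for every $a\in[3/7,3/5)$.

\subsection{The mean passage time}

Theorem \ref{quant} applies for every $a\in(0,1)$. For regular normalized weights
and $k=\lfloor n^a\rfloor$, it gives
\[
\EE T(n,k)=2\sqrt{nk}+c_1k+c_2k^{3/2}n^{-1/2}+O\big(n^\epsilon(k^2/n+\sqrt n)\big).
\]
The first term corresponds to Martin's universal asymptotics for the limit shape
near the axis \cite{Mar}. The next two show how the dependence on the weight
distribution enters.

\end{document}
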